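\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem*{clai}{Claim}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Distorted Affine Interval Exchange transformations]
{A short proof of the description of distorted Affine Interval Exchange
transformations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guelman and Liousse showed that, up to taking a power and conjugating, a
distorted element $f$ of the group $\A$ of Affine Interval Exchange
Transformations is a product of irrational rotations of disjoint intervals.
We give a short proof that relies on no outside result. The conjugating map
comes from one extremal choice: it is an $h\in\A$ for which as few points as
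possible are break points of $f^nh$ for infinitely many $n$.
\end{abstract}

\maketitle

\section{Introduction.}

An element of infinite order in a group is distorted when its $n$-th power can
be written with $o(n)$ letters from a fixed finite set. Such elements are
plentiful in some groups of transformations: Calegari and Freedman \cite{CF}
found them among homeomorphisms of spheres, and Avila \cite{Av} among smooth
diffeomorphisms of the circle. Other groups have none, which restricts their
subgroups. Novak \cite{No} showed that this is the case for the group of
interval exchanges.

The group $\A$ of Affine Interval Exchange Transformations (AIETs) of $[0,1)$
lies between these two situations. It contains distorted elements, since
Banecki and Szarek \cite{BaS} proved that irrational rotations are distorted
among piecewise affine circle homeomorphisms. The following theorem of Guelman
and Liousse \cite{GL} says that rotations account for all the examples.

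\begin{theo}\label{TH}
Let $f$ be distorted in $\A$. Then there are an integer $k>0$ and $h\in\A$ such
that $h^{-1}f^kh$ is a product of restricted rotations of infinite order whose
supports are pairwise disjoint.
\end{theo}

Our purpose is to give a simpler proof of this theorem. In \cite{GL} it is
applied to Baumslag--Solitar groups, to nilpotent groups, and to the subgroup
$\A_{\mathbb Q}$ of AIETs with rational break points and coefficients. The last
application depends on the proof and not only on the statement, so we check
that our argument gives it too.

\begin{theo}\label{ratio}
No element of $\A_{\mathbb Q}$ is distorted in $\A$.
\end{theo}

We know of two earlier proofs of Theorem \ref{TH}. The original one first deals
with periodic points. It then removes discontinuities by an extension of a
theorem of Li \cite{Li,No}, and removes jumps of the derivative by a
construction of Minakawa \cite{Min}. It also uses Denjoy's theorem and the
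ergodic theorem. The second proof is due to Cornulier
\cite[Corollary 4.13]{Co1}, as part of a much more general theory (see also
\cite{Co2}). Using commensurating actions and the globalization of partial
actions, he builds an affine $1$-manifold on which $f$ acts by automorphisms.
He then applies Kuiper's classification of these manifolds and excludes the
non-standard circles. Recently, Guelman and Militon \cite{GM} obtained an
analogue for generalized interval exchanges, by removing discontinuities in
successive steps as in \cite{GL}.

The proof below uses none of these tools. We count the points that are break
points of $f^nh$ for infinitely many $n$, and we choose $h\in\A$ to make their
number minimal. These points cut $[0,1)$ into intervals. Minimality forces
$h^{-1}fh$ to permute the intervals, with at most one break point inside each.
This single step treats discontinuities, jumps of the derivative and periodic
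points together, and it takes place on $[0,1)$, so there is no manifold to
build or to classify. What remains is a computation with two affine maps.

This extremal argument is our contribution. It is related to the cutting and
gluing in the works above, and to the minimal models of Dahmani, Fujiwara and
Guirardel \cite{DFG}, which minimize the number of discontinuities of a
conjugate of an interval exchange. The other ingredients are adapted from
earlier work and are proved here in full. The count along an orbit in Section
\ref{s:pers} follows \cite{No} and \cite[Section 4]{GL}. Linear forms in the
logarithms of the slopes are used in \cite[Sections 7 and 8]{GL}. The
logarithmic coordinate of Section \ref{s:two} is due to Boshernitzan
\cite{Bos}.

\medskip

\noindent{\bf Plan of the paper.}
\begin{itemize}
\item Section \ref{s:prel} fixes the notation.
\item Section \ref{s:pers} shows that a distorted element has finitely many
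persistent break points.
\item Section \ref{s:conj} contains the extremal argument.
\item Section \ref{s:two} studies maps with two affine pieces.
\item Section \ref{s:proof} concludes the proofs of Theorems \ref{TH} and
\ref{ratio}.
\end{itemize}

\section{Preliminaries.}\label{s:prel}

\subsection{Affine Interval Exchange Transformations.}

\begin{defi}
An {\bf AIET} is a bijection $g$ of $[0,1)$ that is increasing and affine on
each piece of a finite partition of $[0,1)$ into intervals $[a,b)$. We write
$Dg$ for its right derivative, $D_-g$ for its left derivative and $g_-$ for its
left limit. The finite set $BP(g)$ of {\bf break points} consists of $0$ and of
the points of $(0,1)$ near which $g$ is not affine.
\end{defi}

If $x\notin BP(g)$, then $g$ maps an open interval around $x$ affinely onto an
open interval around $g(x)$. So $g^{-1}$ is affine near $g(x)$, and for every
$\varphi\in\A$,
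\begin{equation}\label{comp}
\text{if } x\notin BP(g), \text{ then }\quad
x\in BP(\varphi g)\iff g(x)\in BP(\varphi).
\end{equation}
In particular, $BP(\varphi g)\subset BP(g)\cup g^{-1}(BP(\varphi))$.

\begin{defi}
A {\bf swap} of $J=[a,b)$ is a bijection of $J$ that, for some $c,d\in(a,b)$,
maps $[a,c)$ onto $[d,b)$ and $[c,b)$ onto $[a,d)$ by increasing affine maps. It
is a {\bf rotation} of $J$ if both slopes are $1$. A {\bf restricted rotation}
with support $J$ is a rotation of $J$ extended by the identity to $[0,1)$.
\end{defi}

\subsection{Distortion.}

\begin{defi}
An element $f\in\A$ is {\bf distorted} if it has infinite order and there is a
finite set $S=S^{-1}\subset\A$ such that $f^n$ is a product of $l_n$ elements
of $S$, with $l_n/n\to0$ as $n\to+\infty$.
\end{defi}

Conjugates and positive powers of a distorted element are distorted.

\begin{lemm}\label{sub}
Let $f\in\A$ be distorted. Then
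\begin{enumerate}
\item $\#BP(f^n)=o(n)$;
\item $\max_x|L(\log Df^n(x))|=o(n)$ for every $\mathbb Q$-linear form
$L:\mathbb R\to\mathbb Q$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\nu(g)$ be either $\#BP(g)$ or $\max_x|L(\log Dg(x))|$. By \eqref{comp} in
the first case and the chain rule in the second,
$\nu(\varphi g)\le\nu(\varphi)+\nu(g)$. Hence $\nu(f^n)\le l_n\max_S\nu$.
\end{proof}

\section{Persistent break points.}\label{s:pers}

\begin{defi}
Fix $f\in\A$. For $h\in\A$, the set of {\bf persistent break points} is
$$P(h)=\{x\in[0,1)\ :\ x\in BP(f^nh)\text{ for infinitely many }n\ge1\}.$$
\end{defi}

\begin{prop}\label{finite}
If $\#BP(f^n)=o(n)$, then $P(\Id)$ is finite.
\end{prop}

\begin{proof}
Suppose that $P(\Id)$ is infinite. By \eqref{comp}, it is contained in the
union of the $f$-orbits of the points of $BP(f)$. So one of these orbits
contains infinitely many of its points. Write this infinite orbit as
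$x_j=f^j(x_0)$, $j\in\mathbb Z$, with $x_0$ and $N$ chosen so that
$x_j\notin BP(f)$ unless $0\le j<N$. Repeated use of \eqref{comp} gives, for
$n\ge1$:
\begin{enumerate}
\item[(i)] $x_j\notin BP(f^n)$ for $j\ge N$;
\item[(ii)] $x_{-j}\in BP(f^n)\iff x_0\in BP(f^{n-j})$, for $0\le j<n$.
\end{enumerate}
By (i), $P(\Id)$ contains some $x_{-j}$ with $j\ge0$. By (ii), it then contains
$x_0$.

If we had $x_0\notin BP(f^m)$ for some $m\ge N$, then \eqref{comp} and (i)
would give $x_0\notin BP(f^n)$ for all $n>m$. Therefore $x_0\in BP(f^m)$ for all
$m\ge N$. By (ii), $BP(f^n)$ contains $x_{-j}$ for $0\le j\le n-N$. Thus
$\#BP(f^n)>n-N$, a contradiction.
\end{proof}

\section{An extremal conjugation.}\label{s:conj}

\begin{prop}\label{conj}
Let $f\in\A$ be such that $P(\Id)$ is finite. Then there are $h\in\A$, an
integer $k>0$ and a partition of $[0,1)$ into intervals $J_1,\dots,J_r$ of the
form $[a,b)$ such that $h^{-1}f^kh$ acts on each $J_i$ as the identity or as a
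swap.
\end{prop}

\begin{proof}
Choose $h\in\A$ such that $r=\#P(h)$ is minimal, and put $F_n=f^nh$. The points
of $P(h)$, which include $0$, are the left endpoints of the intervals
$J_1,\dots,J_r$ of a partition of $[0,1)$. Call a point \emph{inner} if it lies
in $[0,1)\setminus P(h)$. Thus $t\in(0,1)$ is inner if and only if $F_n$ is
affine near $t$ for all large $n$.

Let $m\ge1$ and $g=h^{-1}f^mh$, so that
\begin{equation}\label{shift}
F_n\,g=F_{n+m}.
\end{equation}

\begin{clai}
Let $t$ be inner, and put $u=g_-(t)$ and $v=g(t)$. For one of the intervals
$J_i=[a,b)$, either
\begin{enumerate}
\item[(a)] $g$ is affine near $t$ and $u=v\in(a,b)$, or
\item[(b)] $u=b$ and $v=a$.
\end{enumerate}
\end{clai}

Suppose first that some $w\in\{u,v\}$ is inner. Take $n$ so large that $F_n$ is
affine near $w$ and $F_{n+m}$ is affine near $t$. A one-sided limit at $t$ in
\eqref{shift} gives $F_n(w)=F_{n+m}(t)$, and $F_n^{-1}$ is affine near this
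point. So $g=F_n^{-1}F_{n+m}$ is affine near $t$, and (a) holds.

Otherwise, $u$ is the right endpoint of some $J_i$ and $v$ is the left endpoint
of some $J_j$. We must show that $i=j$. Assume that $i\ne j$. We shall put $J_j$
just after $J_i$ and thereby lose a persistent break point.

Let $\psi\in\A$ send $r$ consecutive intervals affinely onto $J_1,\dots,J_r$,
taken in an order in which $J_j$ immediately follows $J_i$. Let $s$ be the
common endpoint of $\psi^{-1}(J_i)$ and $\psi^{-1}(J_j)$. The lengths of the
$r$ intervals are arbitrary, subject to having sum $1$, and we choose them so
that
\begin{equation}\label{jump}
\frac{D\psi(s)}{D_-\psi(s)}=\frac{Dg(t)}{D_-g(t)}.
\end{equation}
We also have $\psi_-(s)=u$ and $\psi(s)=v$. Hence $\psi=gA$ near $s$, where $A$
is the affine map of slope $D\psi(s)/Dg(t)$ with $A(s)=t$. By \eqref{shift},
$F_n\psi=F_{n+m}A$ near $s$. Since $t$ is inner, this map is affine near $s$ for
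all large $n$, that is, $s\notin P(h\psi)$.

The interior points of the $r$ intervals are not in $P(h\psi)$ either, because
$\psi$ is affine near them and sends them to inner points. So
$\#P(h\psi)\le r-1$, which contradicts the choice of $h$. The Claim is proved.

\medskip

In both cases of the Claim, $g$ sends a neighbourhood of $t$ into $J_i$. So the
index of the interval containing $g(t)$ is constant on the interior of each
$J_l$, and hence on $J_l$, since $g$ is increasing and affine to the right of
every point. Thus $g$ maps each of the $r$ intervals into one of them. As $g$ is
a bijection, it permutes them.

Let $k$ be the order of the permutation obtained for $m=1$, and now take $m=k$.
Then $g$ preserves each $J_i=[a,b)$. By the Claim, the only possible break point
of $g$ in $(a,b)$ is $c=g^{-1}(a)$. If $c=a$, then $g$ is an increasing affine
bijection of $J_i$, so it is the identity on $J_i$. If $c>a$, then $g$ is affine
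on $[a,c)$ and on $[c,b)$ with $g(c)=a$, so it is a swap of $J_i$.
\end{proof}

\section{The case of two slopes.}\label{s:two}

\begin{prop}\label{two}
Let $g\in\A$ be distorted, and suppose that it acts on $J=[a,b)$ as a swap $B$.
Then $B$ is a rotation or has finite order.
\end{prop}

\begin{proof}
Let $c$ and $d$ be as in the definition of a swap. Then $B$ is given on $[a,c)$
and on $[c,b)$, respectively, by
$$\alpha(x)=b+\lambda_1(x-c)\qquad\text{and}\qquad\beta(x)=a+\lambda_2(x-c),$$
and $\alpha(a)=\beta(b)=d$. As $B$ is a bijection of $J$, if one slope is $1$
then so is the other, and $B$ is a rotation. Assume that neither slope is $1$.

If $\log\lambda_1$ and $\log\lambda_2$ were linearly independent over
$\mathbb Q$, some $\mathbb Q$-linear form $L$ would take the value $1$ on both.
Then $L(\log Dg^n(x))=n$ for $x\in J$, contrary to Lemma \ref{sub}. So
$\log\lambda_1$ and $\log\lambda_2$ lie in $\delta\mathbb Z$ for some
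$\delta>0$.

The affine maps $\alpha\beta$ and $\beta\alpha$ of $\mathbb R$ have the same
slope, and both send $c$ to $d$. So $\alpha$ and $\beta$ commute, and the unique
fixed point $p$ of $\alpha$ is fixed by $\beta$. Looking at the endpoints, we
see that $\alpha(x)>x$ on $[a,c]$ and $\beta(x)<x$ on $[c,b]$. Hence
$p\notin[a,b]$.

Therefore $\Phi(x)=\log|x-p|$ is bounded and injective on $J$, and
$$\Phi(B(x))-\Phi(x)\in\{\log\lambda_1,\log\lambda_2\}\subset\delta\mathbb Z .$$
So each orbit of $B$ has at most $1+\operatorname{diam}\Phi(J)/\delta$ points,
and $B$ has finite order.
\end{proof}

\section{Proof of Theorems \ref{TH} and \ref{ratio}.}\label{s:proof}

\subsection{Proof of Theorem \ref{TH}.}

Let $f$ be distorted. By Lemma \ref{sub} and Proposition \ref{finite}, $P(\Id)$
is finite. Let $h$, $k$ and $J_1,\dots,J_r$ be given by Proposition \ref{conj}.
The map $g=h^{-1}f^kh$ is distorted. By Proposition \ref{two}, its restriction
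to each $J_i$ either has finite order or is a rotation of infinite order.

Let $q>0$ be a common multiple of the finite orders that occur. On each $J_i$,
the map $g^q=h^{-1}f^{kq}h$ is the identity or a rotation of infinite order. The
second case occurs at least once, because $f$ has infinite order. So $g^q$ is a
product of restricted rotations of infinite order with pairwise disjoint
supports. \qed

\subsection{Proof of Theorem \ref{ratio}.}

Suppose that $f\in\A_{\mathbb Q}$ is distorted in $\A$. In the proof of
Proposition \ref{conj}, minimize over $h\in\A_{\mathbb Q}$ only. Then the $J_i$
have rational endpoints and the right-hand side of \eqref{jump} is rational. So
$\psi$ can be chosen in $\A_{\mathbb Q}$, and the proof is unchanged. The
rotations obtained in the proof of Theorem \ref{TH} now have rational angles
and act on intervals of rational length. They cannot have infinite order, a
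contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Av} A.~Avila, \emph{Distortion elements in
$\mathrm{Diff}^\infty(\mathbb R/\mathbb Z)$}, arXiv:0808.2334.

\bibitem{BaS} J.~Banecki and T.~Szarek, \emph{Distortion in the group of circle
homeomorphisms}, arXiv:2104.11973.

\bibitem{Bos} M.~Boshernitzan, \emph{Dense orbits of rationals}, Proc. Amer.
Math. Soc. {\bf 117} (1993), 1201--1203.

\bibitem{CF} D.~Calegari and M.~Freedman, \emph{Distortion in transformation
groups}, Geom. Topol. {\bf 10} (2006), 267--293.

\bibitem{Co1} Y.~Cornulier, \emph{Commensurating actions for groups of piecewise
continuous transformations}, arXiv:1803.08572.

\bibitem{Co2} Y.~Cornulier, \emph{Property FW and 1-dimensional piecewise
groups}, arXiv:2003.11389.

\bibitem{DFG} F.~Dahmani, K.~Fujiwara and V.~Guirardel, \emph{Free groups of
interval exchange transformations are rare}, Groups Geom. Dyn. {\bf 7} (2013),
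883--910.

\bibitem{GL} N.~Guelman and I.~Liousse, \emph{Distortion in groups of affine
interval exchange transformations}, Groups Geom. Dyn. {\bf 13} (2019),
795--819. Section numbers refer to the May 2017 version, arXiv:1705.00144.

\bibitem{GM} N.~Guelman and E.~Militon, \emph{Distortion in the group of locally
monotone homeomorphisms of a Cantor set and in the group of generalized interval
exchange transformations}, arXiv:2607.22066.

\bibitem{Li} S.~Li, \emph{A criterion for an interval exchange map to be
conjugate to an irrational rotation}, J. Math. Sci. Univ. Tokyo {\bf 6} (1999),
679--690.

\bibitem{Min} H.~Minakawa, \emph{Classification of exotic circles of
$PL_+(S^1)$}, Hokkaido Math. J. {\bf 26} (1997), 685--697.

\bibitem{No} C.~Novak, \emph{Discontinuity growth of interval exchange maps},
J. Mod. Dyn. {\bf 3} (2009), 379--405.

\end{thebibliography}

\end{document}
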